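# A short proof of the Kubo–Kubota theorem on generalized wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubo and Kubota constructed generalized wave operators for small radial solutions of $\Box u_1=|\partial_tu_2|^p$, $\Box u_2=|\partial_tu_1|^q$ in three space dimensions, in the long-range case $1<p<2$, $(p-1)^2(q-1)>1$. We give a short, self-contained proof with the same spaces, decay rates and powers of the amplitude. The solution is the sum of one geometrically convergent series, and the modified final state is a partial sum of that series. We also prove uniqueness with no smallness assumption and no rate of convergence.

## 1. Introduction

### Known results

Consider the radial system
$$
\Box u_1=P(u_2):=|\partial_tu_2|^p,\qquad \Box u_2=Q(u_1):=|\partial_tu_1|^q\qquad(r>0,\ t\ge0),\tag{1}
$$
where $\Box=\partial_t^2-\partial_r^2-\frac2r\partial_r$ and $1<p\le q$.

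Deng [3] proved blow-up for $q(p-1)\le2$. Kubo, Kubota and Sunagawa [6] proved small-data global existence for $q(p-1)>2$. They also showed that for $p\le2$ the solutions are in general not asymptotically free. Kubo and Kubota [5] then solved the final value problem around a modified final state. Their result is Theorem 1 below, and I know of no proof other than theirs. The recent papers of Dai, Liu and Wang [1, 2] treat the Cauchy problem, for distinct speeds and in higher dimensions.

### Notation

Put
$$T=1+r+t,\qquad S=1+|r-t|.$$
Let $\mathcal X$ be the set of $u\in C^1(\mathbb R\times[0,\infty))$ that are even in $r$ and satisfy $ru\in C^2$. Write $|\partial^ku|$ for the sum of the absolute values of the derivatives of order $k$ in $(r,t)$, and set
$$[u]=|u|+(1+r)|\partial u|+r|\partial^2u|.$$
With suprema over $r>0$, $t\ge0$, define
$$
\|u\|_\nu=\sup T^{\nu-1}S\,[u],\qquad |u|_\nu=\sup T^{\nu-1}S\,r|u_t|,\qquad \|u\|^*_\nu=\sup S^\nu[u].
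$$
The norms $\|\cdot\|_\nu$ and $\|\cdot\|_\nu^*$ define the Banach spaces $Z^2(\nu),X^2(\nu)\subset\mathcal X$ of [5].

The data class $Y_\nu(\varepsilon)$ consists of the even pairs $\vec f=(f,g)\in C^1(\mathbb R)\times C(\mathbb R)$ with $r\vec f\in C^2\times C^1$ and
$$
\|\vec f\|_{Y_\nu}:=\sup_{r>0}\,(1+r)^\nu\big(|f|+(1+r)(|f'|+|g|)+r(|f''|+|g'|)\big)\le\varepsilon .
$$

All these quantities increase with $\nu$, and $|u|_\nu\le\|u\|_\nu$. Write $\vec u(0)=(u,u_t)|_{t=0}$ and $\|u(t)\|_E^2=2\pi\int_0^\infty(u_t^2+u_r^2)r^2dr$. For $\nu\ge1$ the definitions give
$$
\|u\|_1\le\|u\|_\nu^*\le\|u\|_\nu,\qquad \|\vec u(0)\|_{Y_\nu}\le\|u\|_\nu,\qquad \|u(t)\|_E\le C(1+t)^{1-\nu}\|u\|_\nu. \tag{2}
$$

The free wave $K\vec f$ and the Duhamel operators $\Lambda\in\{L,R\}$ are given, for $F$ even in $r$, by
$$
\begin{aligned}
r\,K\vec f&=\tfrac12(r+t)f(r+t)+\tfrac12(r-t)f(r-t)+\tfrac12\int_{r-t}^{r+t}\lambda g(\lambda)\,d\lambda,\\
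r\,\Lambda F&=\tfrac12\int_{t_0}^t\int_{r-(t-s)}^{r+(t-s)}\lambda F(\lambda,s)\,d\lambda\,ds .
\end{aligned}\tag{3}
$$
Here $t_0=0$ for $L$, $t_0=\infty$ for $R$, and the integrals are oriented. Since $\lambda F$ is odd, these are the operators of [5].

### The theorem

Let $1<p<2$ and $(p-1)^2(q-1)>1$. Put
$$
\kappa=\kappa_1=p-1,\qquad \kappa_2=q\kappa-1,\qquad \beta=\kappa_2-\kappa,\qquad a_0=1,\quad a_{j+1}=\kappa a_j+\beta .
$$
Then $q\kappa>\kappa+1/\kappa>2$, so $q>2$ and $\kappa_2>1$. The numbers $\kappa a_j$ increase from $\kappa$ to $\kappa\beta/(1-\kappa)$, and the hypothesis says exactly that this limit exceeds $1$. Define $\ell\ge0$ and $B_\ell$ by
$$\kappa a_\ell\le1<\kappa a_{\ell+1},\qquad B_\ell=1+\kappa\big(q+\ell(p+q-2)\big).$$

The modified final state is $(w_{\ell+1},v_0)$, where
$$
w_0=0,\qquad v_j=K\vec f_2+RQ(w_j),\qquad w_{j+1}=K\vec f_1+LP(v_j)\qquad(0\le j\le\ell).\tag{4}
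$$
These are the iterates of [5], except that the symbol $w_0$ denotes $K\vec f_1$ there.

**Theorem 1** (Kubo–Kubota [5, Theorem 3.5]). *Suppose $\kappa a_\ell<1$. There are $\varepsilon_0,C>0$, depending only on $p,q$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $\vec f_i\in Y_{\kappa_i}(\varepsilon)$ for $i=1,2$, then (1) has exactly one solution $(u_1,u_2)\in Z^2(\kappa_1)\times X^2(\kappa_2)$ with*
$$
\|(u_1-w_{\ell+1})(t)\|_E+\|(u_2-v_0)(t)\|_E\to0\qquad(t\to\infty).\tag{5}
$$
*It satisfies*
$$
\|u_1-w_{\ell+1}\|_{\kappa a_{\ell+1}}\le C\varepsilon^{B_\ell},\qquad \|u_2-v_0\|_{\kappa_2}\le C\varepsilon^q.\tag{6}
$$
*In particular, the generalized wave operator $(\vec f_1,\vec f_2)\mapsto(\vec u_1(0),\vec u_2(0))$ takes values in $Y_{\kappa_1}(2\varepsilon)\times Y_{\kappa_2}(2\varepsilon)$, and*
$$
\|\vec u_1(0)-\vec f_1\|_{Y_{\kappa a_{\ell+1}}}\le C\varepsilon^{B_\ell},\qquad \|\vec u_2(0)-\vec f_2\|_{Y_{\kappa_2}}\le C\varepsilon^q.\tag{7}
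$$

*If $\kappa a_\ell=1$, the same holds with $a_{\ell+1}-\kappa\delta$ in place of $a_{\ell+1}$, whenever $0<\delta<a_\ell-a_{\ell-1}$ and $\kappa^2\delta<\kappa a_{\ell+1}-1$. The constants then also depend on $\delta$.*

### What is new

The proof in [5] has four stages.

1. It imports from [6], and extends, weighted estimates for $L$ and $R$ with four parameters.
2. It proves four families of bounds on the iterates by interlocking inductions.
3. It solves a new fixed-point problem around the last iterate, in a four-term nonhomogeneous metric.
4. It estimates the fixed point again, to improve the radius $\varepsilon^{B_\ell-1}$ of the contraction ball to $\varepsilon^{B_\ell}$.

The present proof rests on two observations.

**The iteration need not stop.** After step $\ell$, the increments of the source are integrable along light rays. We therefore continue the same iteration, integrating further increments from $t=\infty$ instead of $t=0$. One triangular recursion, (16), controls every step before and after the switch, and $\varepsilon^{B_\ell}$ is the tail of a geometric series. This recursion replaces stage 2, and stages 3 and 4 disappear.

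**One source weight suffices.** The weight $\rho$ of Section 2 is integrable along incoming rays and absorbs the singularity at $r=0$. It lets us treat $L$ and $R$ together by a short direct argument, which replaces stage 1.

In addition, we prove uniqueness in the whole class stated in the theorem. The argument in [5] gives it within the contraction ball.

The norms, iterates and exponents are those of [5]. So is the device of measuring the Hölder term of Lemma 3 in a weaker norm. Picard iteration in weighted supremum norms goes back to John [4]. Choosing the endpoint of integration according to integrability is familiar from the asymptotic theory of ordinary differential equations.

Sections 2–4 contain the entire proof and use no result from the references. Section 5 derives the companion results of [5] from the same two lemmas.

## 2. The linear estimate

Fix $0<c<1$ and put
$$m=\min(r,S),\qquad \rho=S^{-1}m^{-c}.$$
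Let $\omega>0$, $\omega\ne1$, and $\Lambda\in\{L,R\}$, with $\omega>1$ if $\Lambda=R$. Define
$$
I=\begin{cases}[S,T],&\Lambda=L,\\ [T,\infty),&\Lambda=R,\end{cases}\qquad\qquad W=S^{-1}\sup_{\tau\in I}\tau^{1-\omega}.
$$
For $L$ with $\omega<1$, and for $R$, we have $W=T^{1-\omega}/S$, the weight of $\|\cdot\|_\omega$ and $|\cdot|_\omega$. For $L$ with $\omega>1$ we have $W=S^{-\omega}$, the weight of $\|\cdot\|^*_\omega$. In all cases
$$
\sup_{\tau\in I}\tau^{-\omega}\le W,\qquad \int_I\tau^{-\omega}d\tau\le CSW.\tag{8}
$$

**Lemma 2.** *(a) Let $F$ be even in $r$. Suppose that $H=rF$ and $H_r$ are continuous, and that for $r>0$*
$$|H|\le M_0T^{-\omega}\rho,\qquad |H_r|\le M_1T^{-\omega}\rho .$$
*Then $u=\Lambda F$ belongs to $\mathcal X$, solves $\Box u=F$, and satisfies*
$$r|u_t|\le CM_0W,\qquad [u]\le C(M_0+M_1)W.$$

*(b) If $\vec f\in Y_\omega(\varepsilon)$, then $u=K\vec f\in\mathcal X$ and $[u]\le C\varepsilon W$, where $W$ is the weight for $L$.*

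*Proof.* **Reduction to $U=ru$.** If $U$ is odd and $C^2$, then $u=\int_0^1U_r(\sigma r,t)\,d\sigma$ belongs to $\mathcal X$. We claim that
$$
S^{-1}|U|+|\partial U|+|\partial^2U|\le W\ \text{ for all }r>0,\ t\ge0\quad\Longrightarrow\quad [u]\le CW.\tag{9}
$$
By Leibniz' rule, $r|\partial u|\le|\partial U|+|u|$ and $r|\partial^2u|\le|\partial^2U|+2|\partial u|$. So it suffices to bound $|u|+|\partial u|$.

If $r\ge S/2$, use $|u|\le2|U|/S$ and $|\partial u|\le2r|\partial u|$. If $r\le S/2$, then $S$ and $T$ change by at most a factor $2$ between $(r,t)$ and $(\sigma r,t)$, and the integral formula for $u$ gives the bound. This proves (9).

**(b)** The functions $(\lambda f)'$, $(\lambda f)''$, $\lambda g$ and $(\lambda g)'$ are $O(\varepsilon(1+|\lambda|)^{-\omega})$. Hence $|\partial U|+|\partial^2U|\le C\varepsilon S^{-\omega}$. Since $\lambda g$ is odd,
$$|U|\le \varepsilon\Big(T^{1-\omega}+S^{1-\omega}+\int_S^T\tau^{-\omega}d\tau\Big).$$
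Now apply (8) and (9).

**(a)** Differentiating (3) gives
$$
(\partial_t\pm\partial_r)U=\int_{t_0}^tH(r\pm(t-s),s)\,ds.\tag{10}
$$
Differentiating again gives the same integrals of $H_r$, together with the boundary term $H(r,t)$. For $t_0=\infty$ this is justified because the integrands are $O(s^{-\omega})$, locally uniformly in $(r,t)$. Thus $U$ is odd and $C^2$, and $U_{tt}-U_{rr}=H$.

Fix $r>0$ and $t\ge0$, and let primes denote values at $(\lambda,s)$. By oddness, the integral in (3) reduces to the region
$$\Omega:\qquad \big|r-|t-s|\big|\le\lambda\le r+|t-s|,\qquad s\text{ between }t_0\text{ and }t.$$
On $\Omega$ we have $T'\in I$, by the triangle inequality. After reflection in $\lambda=0$, the two paths in (10) form the lateral boundary of $\Omega$. This boundary consists of at most three segments, of two kinds.

*Incoming segments ($\lambda+s$ constant).* Considering the two possible values of $m'$ gives
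$$\rho'\le (S')^{-1-c}+\lambda^{-c}\min(1,\lambda^{-1}).$$
So $\int\rho'\,ds\le C$ along every incoming segment in $\lambda>0$. Since $T'$ is constant on the segment, (8) gives $\int (T')^{-\omega}\rho'\,ds\le CW$.

*Outgoing segments ($\lambda-s$ constant).* On these $S'$ equals $S$ or $T$, so $\rho'\le S^{-1}(1+\lambda^{-c}\mathbf 1_{\lambda<1})$. Hence
$$\int (T')^{-\omega}\rho'\,ds\le \frac CS\Big(\int_I\tau^{-\omega}d\tau+\sup_{\tau\in I}\tau^{-\omega}\Big)\le CW.$$

It follows that $|\partial U|\le CM_0W$ and $|\partial^2U|\le CM_1W+|H|$. Foliating $\Omega$ by incoming segments gives
$$|U|\le CM_0\int_I\tau^{-\omega}d\tau\le CM_0SW.$$

Finally, $|H|\le C(M_0+M_1)T^{-\omega}$. For $r\ge1$ this holds because $\rho\le1$. For $r<1$, integrate the bound on $H_r$ from $H(0,t)=0$. Since $T\in I$, we have $T^{-\omega}\le W$, and (9) completes the proof. ∎

## 3. The difference estimate

**Lemma 3.** *Let $n>1$, let $\|u\|_\mu,\|\tilde u\|_\mu\le A$, and let $z=u-\tilde u\in Z^2(\nu)$. Take $\Lambda,\omega,W$ as in Section 2, with*
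$$\omega+1\le\min\{(n-1)\mu+\nu,\ \mu+(n-1)\nu\}.$$
*Put $F=|u_t|^n-|\tilde u_t|^n$. Then $y=\Lambda F$ belongs to $\mathcal X$, solves $\Box y=F$, and satisfies*
$$
r|y_t|\le CA^{n-1}|z|_\nu\,W,\qquad [y]\le C\big(A^{n-1}\|z\|_\nu+A|z|_\nu^{\,n-1}\big)W .
$$
*If $n\ge2$, the term $A|z|_\nu^{\,n-1}$ can be omitted.*

*Proof.* Take $c=n-1$ if $n<2$, and $c=1/2$ otherwise. From $T\le S+2r$ we get $T\le2(1+r)S$ and $Tm\le3rS$. So for every $h\in\mathcal X$ and every exponent $\alpha$,
$$
|h_t|\le2\|h\|_\alpha T^{-\alpha},\qquad |h_t|\le3|h|_\alpha T^{-\alpha}m^{-1}.\tag{11}
$$
Combining the two bounds gives $|h_t|^k\le C\|h\|_\alpha^kT^{-k\alpha}m^{-c}$ for every $k\ge c$.

Let $H=rF$, $b=|u_t|+|\tilde u_t|$ and $\phi(x)=n|x|^{n-1}\operatorname{sgn}x$. For $r\neq0$,
$$
H_r=F+\phi(\tilde u_t)\,rz_{tr}+G,\qquad G=\big(\phi(u_t)-\phi(\tilde u_t)\big)\,ru_{tr}.
$$
This extends continuously to $r=0$, since $rh_{tr}=(rh)_{tr}-h_t$ for $h\in\mathcal X$. As $|F|\le nb^{n-1}|z_t|$, we obtain
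$$
\begin{aligned}
|H|&\le nb^{n-1}r|z_t|\le CA^{n-1}|z|_\nu\,T^{1-(n-1)\mu-\nu}\rho,\\
|H_r-G|&\le Cb^{n-1}[z]\le CA^{n-1}\|z\|_\nu\,T^{1-(n-1)\mu-\nu}\rho .
\end{aligned}
$$
If $n\ge2$, the mean value theorem gives
$$|G|\le Cb^{n-2}|z_t|\,[u]\le CA^{n-1}\|z\|_\nu\,T^{1-(n-1)\mu-\nu}\rho.$$
If $n<2$, the Hölder continuity of $\phi$ and the second bound in (11) give
$$|G|\le C|z_t|^{n-1}[u]\le CA|z|_\nu^{\,n-1}\,T^{1-\mu-(n-1)\nu}\rho.$$
Each of these powers of $T$ is at most $T^{-\omega}$, so Lemma 2(a) applies. ∎

## 4. Proof of Theorem 1

### Existence

Put $\nu_j=\kappa a_j$ for $j\le\ell$, and $\nu_j=\kappa a_{\ell+1}$ for $j>\ell$. If $\kappa a_\ell=1$, first replace $a_\ell$ by $a_\ell-\delta$ and $a_{\ell+1}$ by $a_{\ell+1}-\kappa\delta$. In either case
$$
\nu_0=\kappa,\qquad \kappa\le\nu_j\le\kappa(\nu_{j-1}+\beta)\quad(j\ge1),\qquad \nu_j<1\quad(j\le\ell),\qquad \nu_j>1\quad(j>\ell).\tag{12}
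$$
Let $\Lambda_j=L$ for $j\le\ell$ and $\Lambda_j=R$ for $j>\ell$. Start from $w_0=0$, $v_0=K\vec f_2$ and $w_1=K\vec f_1+LP(v_0)$. For **all** $j\ge1$ define
$$
\begin{aligned}
v_j-v_{j-1}&=R\big(Q(w_j)-Q(w_{j-1})\big),\\
w_{j+1}-w_j&=\Lambda_j\big(P(v_j)-P(v_{j-1})\big).
\end{aligned}\tag{13}
$$
For $j\le\ell$ this is (4). The induction below shows that every step is well defined.

By Lemma 2(b), $\|K\vec f_1\|_\kappa+\|v_0\|^*_{\kappa_2}\le C\varepsilon$. Lemma 3 with $\tilde u=0$ and $(n,\mu,\nu,\omega)=(p,1,1,\kappa)$ gives $\|LP(v_0)\|_\kappa\le C\varepsilon^p$. So $\|w_1\|_\kappa,\|v_0\|_1\le C_0\varepsilon$ for some $C_0$. Set
$$d_j=|w_{j+1}-w_j|_{\nu_j},\qquad D_j=\|w_{j+1}-w_j\|_{\nu_j},$$
so that $d_0\le D_0\le C_0\varepsilon$.

We construct $v_1,w_2,v_2,w_3,\dots$ in turn. The induction hypothesis is that the iterates already constructed satisfy
$$
\|w_i\|_\kappa\le2C_0\varepsilon,\qquad \|v_i\|_1\le2C_0\varepsilon.\tag{14}
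$$
Note that $\nu_{j-1}+\beta\ge\kappa_2>1$ and $\beta=(q-1)\kappa-1$. Lemma 3 with $(n,\mu,\nu,\omega)=(q,\kappa,\nu_{j-1},\nu_{j-1}+\beta)$ therefore gives
$$
|v_j-v_{j-1}|_{\nu_{j-1}+\beta}\le C\varepsilon^{q-1}d_{j-1},\qquad \|v_j-v_{j-1}\|_{\nu_{j-1}+\beta}\le C\varepsilon^{q-1}D_{j-1}.\tag{15}
$$
By (12), we may next apply Lemma 3 with $(n,\mu,\nu,\omega)=(p,1,\nu_{j-1}+\beta,\nu_j)$. This gives
$$
d_j\le\theta d_{j-1},\qquad D_j\le\theta D_{j-1}+C\varepsilon\,(\varepsilon^{q-1}d_{j-1})^\kappa,\qquad\text{where }\theta=C_1\varepsilon^{p+q-2}.\tag{16}
$$
The constants are independent of $j$, because $\nu_j$ takes finitely many values.

The first inequality gives $d_j\le C_0\varepsilon\theta^j$. So the last term of the second is at most $M\theta^{\kappa(j-1)}$, where $M=C_2\varepsilon^{1+q\kappa}$. Since $p+q-1\ge1+q\kappa$, we can choose $C_2$ so that also $\theta D_0\le M$. For small $\varepsilon$ we have $2\theta\le\theta^\kappa\le\frac12$, and then (16) yields
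$$
D_j\le2M\theta^{\kappa(j-1)}\qquad(j\ge1).\tag{17}
$$
Summing (17) and (15) shows that each new iterate satisfies, respectively,
$$\|w_{j+1}-w_1\|_\kappa\le4M\qquad\text{or}\qquad \|v_j-v_0\|_{\kappa_2}\le C\varepsilon^q.$$
Both bounds are at most $C_0\varepsilon$ for small $\varepsilon$, uniformly in $j$. Thus (14) persists and the induction is complete.

By (17) and (15), $w_j$ converges to some $u_1$ in $Z^2(\kappa)$, and $v_j$ converges to some $u_2$ in $X^2(\kappa_2)$. Both $L$ and $R$ are right inverses of $\Box$, so (13) telescopes to
$$\Box w_{j+1}=P(v_j),\qquad \Box v_j=Q(w_j).$$
Hence $(u_1,u_2)$ solves (1). Moreover $\|u_2-v_0\|_{\kappa_2}\le C\varepsilon^q$, and
$$
\|u_1-w_{\ell+1}\|_{\nu_{\ell+1}}\le\sum_{j>\ell}D_j\le4M\theta^{\kappa\ell}=C\varepsilon^{B_\ell}.
$$
This is (6).

Since $\nu_{\ell+1},\kappa_2>1$, and the Cauchy data of $w_{\ell+1}$ and $v_0$ are $\vec f_1$ and $\vec f_2$, (2) gives (5) and (7). Since $B_\ell,q>1$, (7) gives $\vec u_i(0)\in Y_{\kappa_i}(2\varepsilon)$ for small $\varepsilon$.

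### Uniqueness

Let $(u_1,u_2)$ and $(\tilde u_1,\tilde u_2)$ be solutions of any size in $Z^2(\kappa)\times X^2(\kappa_2)$, both satisfying (5). Put $U_i=r(u_i-\tilde u_i)$ and $H_i=(\partial_t^2-\partial_r^2)U_i$. By (11),
$$
|H_1|\le C(1+t)^{-\kappa}|\partial U_2|,\qquad |H_2|\le C(1+t)^{-(q-1)\kappa}|\partial U_1|.\tag{18}
$$
Integrating $(\partial_t\pm\partial_r)U_i$ along characteristics gives, for $k=2$ and $k=\infty$,
$$
\|\partial U_i(t)\|_{L^k(\mathbb R)}\le C\|\partial U_i(t')\|_{L^k(\mathbb R)}+C\Big|\int_t^{t'}\|H_i(s)\|_{L^k(\mathbb R)}\,ds\Big|.\tag{19}
$$

The functions $u_i-\tilde u_i$ tend to $0$ as $r\to\infty$. So Hardy's inequality and (5) give
$$e_i(t):=\sup_{s\ge t}\|\partial U_i(s)\|_{L^2}\to0\qquad(t\to\infty).$$
Let $t'\to\infty$ in (19). Since $(q-1)\kappa>1$ and $q\kappa>2$, we obtain for large $t$ first
$$e_2(t)\le Ct^{1-(q-1)\kappa}e_1(t),\qquad\text{and then}\qquad e_1(t)\le Ct^{2-q\kappa}e_1(t).$$
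Hence $e_1(t_1)=e_2(t_1)=0$ for some $t_1$.

On $0\le t\le t_1$ the functions $\partial U_i$ are bounded, because $T/S\le1+2t$. So (18), (19) with $k=\infty$, and Gronwall's inequality give $\partial U_i=0$ there too. As $U_i(0,t)=0$, we conclude that $U_1=U_2=0$. ∎

## 5. The companion results

### From Cauchy data to final data

Keep the hypotheses of Theorem 1 on $p,q$, and let $\vec\varphi_i\in Y_{\kappa_i}(\varepsilon)$ with $\varepsilon$ small. To solve the Cauchy problem, run (13) with data $\vec\varphi_i$, with $L$ in place of every $R$, and with $\nu_j=\kappa$ for all $j$.

In the $v$-step, Lemma 3 now has $W=S^{-\kappa_2}\le S^{-1}$. So (15) holds with $|\cdot|_1$ and $\|\cdot\|^*_{\kappa_2}$ on the left. In the $w$-step take $(\mu,\nu,\omega)=(1,1,\kappa)$. The recursion (16) is unchanged. We obtain a solution with
$$\vec u_i(0)=\vec\varphi_i,\qquad \|u_1\|_\kappa+\|u_2\|^*_{\kappa_2}\le C\varepsilon.$$
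It is unique in $Z^2(\kappa)\times X^2(\kappa_2)$ by (18), (19) and Gronwall's inequality.

**Theorem 4** ([5, Theorem 3.6]). *Suppose $\kappa a_\ell<1$. For this solution there are $\vec f_i\in Y_{\kappa_i}(2\varepsilon)$ such that*
$$
\|u_1-K\vec f_1-LP(v_\ell^*)\|_{\kappa a_{\ell+1}}\le C\varepsilon^{B_\ell},\qquad \|u_2-K\vec f_2\|_{\kappa_2}\le C\varepsilon^q,
$$
*where $w_j^*,v_j^*$ are the iterates (4) for the data $(\vec\varphi_1,\vec f_2)$. Consequently both differences tend to $0$ in energy, and (7) holds.*

*Proof.* Lemma 3 gives $\|RQ(u_1)\|_{\kappa_2}\le C\varepsilon^q$. Define $\vec f_2$ as the Cauchy data of the free wave $u_2-RQ(u_1)$. Then $\vec f_2\in Y_{\kappa_2}(2\varepsilon)$, so (14) gives $\|w_j^*\|_\kappa+\|v_j^*\|_1\le C\varepsilon$.

Put $z_j=u_1-w_j^*$ for $0\le j\le\ell$, and $z_{\ell+1}=R(P(u_2)-P(v_\ell^*))$. For $1\le j\le\ell+1$,
$$
u_2-v_{j-1}^*=R\big(Q(u_1)-Q(w_{j-1}^*)\big),\qquad z_j=\Lambda_j\big(P(u_2)-P(v_{j-1}^*)\big).
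$$
The same two applications of Lemma 3 as in Section 4 show that $z_{\ell+1}$ is well defined, and that $d_j=|z_j|_{\nu_j}$ and $D_j=\|z_j\|_{\nu_j}$ obey (16). Here $D_0=\|u_1\|_\kappa\le C\varepsilon$. So (17) gives $\|z_{\ell+1}\|_{\nu_{\ell+1}}\le C\varepsilon^{B_\ell}$.

Define $\vec f_1$ as the Cauchy data of the free wave $u_1-z_{\ell+1}-LP(v_\ell^*)$, and apply (2). ∎

### The case $p=2<q$

Fix $\kappa_1\in(2/q,1)$, and put $\kappa_2=q\kappa_1-1$ and $\ell=0$. Run (13) with $\nu_0=\kappa_1$ and $\nu_j=\kappa_2$ for $j\ge1$. Take $(\mu,\nu,\omega)=(\kappa_1,\kappa_1,\kappa_2)$ in the $v$-step and $(1,\kappa_2,\kappa_2)$ in the $w$-step.

There is no Hölder term, so $D_j\le C\varepsilon^qD_{j-1}$. We obtain a solution with
$$\|u_1-w_1\|_{\kappa_2}\le C\varepsilon^{1+q},\qquad \|u_2-v_0\|_{\kappa_2}\le C\varepsilon^q,$$
as in the remark following [5, Theorem 3.4].

### The case $2<p\le q$

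Put $\kappa_1=p-1$ and $\kappa_2=q-1$. For either choice of $\Lambda$, Lemma 3 with $\mu=\nu=1$ shows that
$$(u_1,u_2)\mapsto\big(K\vec f_1+\Lambda P(u_2),\ K\vec f_2+\Lambda Q(u_1)\big)$$
is a contraction on a ball of radius $C\varepsilon$ in $Z^2(1)\times Z^2(1)$. It also shows that the fixed point lies in $X^2(\kappa_1)\times X^2(\kappa_2)$, with
$$\|RP(u_2)\|_{\kappa_1}\le C\varepsilon^p,\qquad \|RQ(u_1)\|_{\kappa_2}\le C\varepsilon^q.$$
For $\Lambda=R$ this gives the ordinary wave operator. For $\Lambda=L$, subtracting these two terms from $u_1$ and $u_2$ gives its inverse. These are [5, Theorems 3.2 and 3.3].

The uniqueness proof applies in both cases with $p\ge2$. The two decay exponents in (18) become $p-1$ and $(q-1)\min(\kappa_1,1)$. The argument used only that the second exceeds $1$ and that their sum exceeds $2$, and both conditions still hold.
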